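# A short proof that blobbed topological recursion preserves KP integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that blobbed generalized topological recursion with KP integrable blobs is KP integrable. We give a short direct proof in the same generality. The loop equations are encoded by ordinary differential operators $H_f$, and we observe that $H_f=UfU^{-1}$ for one explicit operator $U$. This solves the loop equations. It also shows that the recursion acts on arbitrary blobs by two flows, each of which preserves determinantal formulas. The only outside theorem used is the boson–fermion correspondence.

## 1. Introduction

We prove the main theorem of [1]. The definitions are recalled in §2.

**Theorem A** ([1, §4.6]). *If the blobs are KP integrable, then so are the differentials of blobbed topological recursion.*

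The curve need not be compact or connected. The forms $dx,dy$ may have any orders and residues, and the blobs need not have a topological expansion.

**Earlier proofs.** Blobbed topological recursion originates in [7]. The proof of Theorem A in [1], the only one we know of, has three ingredients.

1. *Independence of the Bergman kernel.* This uses a variational formula, obtained by perturbing to simple ramification and passing to a limit.
2. *Convolution preserves KP integrability.* This uses a resummation of graphs and a deformation of the blobs to trivial ones.
3. *Topological recursion on a rational curve is KP integrable.* This is imported from [2, 3]. It rests on the $x$–$y$ swap theorem [4], the invariance of KP integrability under the swap [5], variational formulas in $x$ and $y$, and a limit theorem.

An important special case is the Borot–Eynard conjecture [8]. It was first proved in [6], also using the swap, deformations and limits.

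**What is new.** Our proof uses none of these three ingredients, and it never varies $dx$, $dy$ or the Bergman kernel. Ingredients 1 and 3 come out as corollaries, and ingredient 2 is not needed. The new steps are the identity $H_f=UfU^{-1}$ (Lemma 3) and the resulting solution of the recursion for arbitrary blobs (Theorem B).

**Ideas from elsewhere.** Describing topological recursion by local insertions in a free boson theory goes back to Kostov and Orantin [9]. Reading loop equations as constraints on a partition function, and solving them by conjugation, is familiar from Airy structures [10, 11]. For constraints bilinear in fermions, see [12, 13]. Our operator $U$ plays the role of the formal Fourier transform in [5]. Lemma 1 is a variant of the Moyal formula in [1, §3.2]. The identities of §5 are known from [5] and [1, §2.7], and we prove them in full.

## 2. Definitions and statements

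Everything is a formal power series in $\hbar$. The words "meromorphic", "generic" and "polynomial" refer to each coefficient. We write differentials and half-differentials on a complex curve $\Sigma$ as functions of local coordinates. The letters $z,w$ denote two values of the same coordinate.

For $I\subset\{1,\dots,n\}$, with $n$ arbitrary, put $p_I=(p_i)_{i\in I}$ and $\epsilon_I=\prod_{i\in I}\epsilon_i$. The $\epsilon_i$ are commuting variables with $\epsilon_i^2=0$.

### KP integrability

A *system* is a sequence $\omega=(\omega_n)_{n\ge1}$ of symmetric meromorphic $n$-differentials such that $\omega_n-\delta_{n,2}(z_1-z_2)^{-2}$ is regular at generic points of every partial diagonal. We omit the subscript when the arguments are shown.

A *kernel* is a meromorphic bi-half-differential $K$ on $\Sigma^2$ such that $K(z,w)-\frac1{z-w}$ is regular at generic points of the diagonal. A system is *KP integrable* if, for some kernel,

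$$
\omega_1(z)=\Big[K(z,w)-\frac1{z-w}\Big]_{w=z},\qquad
\omega_n=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^nK(p_i,p_{\sigma(i)})\quad(n\ge2).\tag{1}
$$

Every kernel defines a system by (1). Indeed, after the subtraction for $n=2$, the poles along $z_i=z_j$ are at most simple, and symmetry excludes simple poles.

For any system, define $\mathcal T_I$ and $\mathcal W_I$ by

$$
\begin{aligned}
\mathcal T_I(z,w)&=\sum_{k\ge1}\frac1{k!}\int_w^z\!\!\cdots\!\int_w^z\Big(\omega(z_1,\dots,z_k,p_I)-\frac{\delta_{I,\emptyset}\,\delta_{k,2}}{(z_1-z_2)^2}\Big)dz_1\cdots dz_k,\\
\sum_I\epsilon_I\mathcal W_I(z,w)&=\frac1{z-w}\exp\sum_I\epsilon_I\mathcal T_I(z,w).
\end{aligned}\tag{2}
$$

These are formal series in $z-w$ with coefficients meromorphic in $w,p_I$. The only negative power is the term $\frac1{z-w}$ of $\mathcal W_\emptyset$.

### The recursion

The initial data are:

- a finite set $\mathcal P\subset\Sigma$ of *key points*, at each of which we fix a centred coordinate;
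- nonzero formal Laurent 1-forms $dx,dy$ at each key point;
- a symmetric bidifferential $B$ whose only singularity is a double pole on the diagonal with biresidue $1$.

For 1-forms $\alpha,\beta$ with $\beta$ holomorphic at $\mathcal P$, put $\alpha*\beta=\sum_{q\in\mathcal P}\operatorname{res}_{p=q}\alpha(p)\int_q^p\beta$.

*Generalized topological recursion* ([3], [1, §4.1]) is the system

$$\psi_n=\delta_{n,2}B+\tilde\psi_n,\qquad \tilde\psi_n=\sum_{g\ge0,\ 2g-2+n>0}\hbar^{2g-2+n}\psi^{(g)}_n,$$

defined by two conditions. The first is the *projection property*

$$\tilde\psi(\cdot,p_I)*B(\cdot,p)=\tilde\psi(p,p_I).\tag{3}$$

The second consists of the *loop equations*: for every $I$, the 1-form

$$
\sum_{r\ge0}\Big(-d\frac1{dy}\Big)^r[u^r]\,E(u)\,\mathcal W_I(p^+,p^-),\qquad E(u)=e^{u(\mathcal S(u\hbar\partial_x)-1)y},\tag{4}
$$

is holomorphic in $p$ at every key point. Here $\mathcal S(t)=(e^{t/2}-e^{-t/2})/t$, and $p^\pm$ is the image of $p$ under the flow of $\partial_x$ for time $\pm u\hbar/2$. The series $\mathcal W_I$ is built from $\psi$ and is pulled back as a half-differential in $z$ and in $w$.

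*Blobs* are any system $\phi$ such that all $\tilde\phi_n=\phi_n-\delta_{n,2}B$ are holomorphic. The $n$-th *blobbed differential* is $\delta_{n,2}B$ plus the following sum over connected graphs, with weights $1/|\mathrm{Aut}|$.

- A graph has $\psi$-vertices, $\phi$-vertices and $n$ labelled leaves.
- An $m$-valent vertex carries $\tilde\psi_m$ or $\tilde\phi_m$, with one argument for each edge.
- The $i$-th leaf is joined to a vertex of either type and sets that argument to $p_i$.
- Every other edge joins a $\psi$-vertex to a $\phi$-vertex and pairs the two arguments by $*$.

### Flows

Let $\mathcal D=\prod_{q\in\mathcal P}\mathbb C((z))[\partial_z]$ be the algebra of differential operators at the key points. Let $\operatorname{Res}$ denote the sum of the residues at $\mathcal P$. For $A\in\mathcal D[[\hbar]]$, write $A_w$ for $A$ acting in the variable $w$, and put

$$R^A_I[\omega]=\operatorname{Res}_w\Big[A_w\Big(\mathcal W_I(z,w)-\frac{\delta_{I,\emptyset}}{z-w}\Big)\Big]_{z=w}.$$

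For $A\in\hbar\mathcal D[[\hbar]]$, an *$A$-flow* is a family of systems, polynomial in a parameter $s$, such that

$$\partial_s\,\omega(p_I)=R_I^A[\omega]\qquad(I\ne\emptyset).\tag{5}$$

Since $A=O(\hbar)$, an $A$-flow is determined by its initial value, order by order in $\hbar$.

**Theorem B.** *There are $A,\gamma\in\hbar\mathcal D[[\hbar]]$, depending only on the expansions of $dx$ and $dy$, with the following property. For arbitrary blobs $\phi$, the blobbed differentials are obtained from $\phi$ by running the $\gamma$-flow for time $1$ and then the $A$-flow for time $1$.*

**Proposition C.** *For any $A\in\hbar\mathcal D[[\hbar]]$, an $A$-flow that starts at a KP integrable system stays KP integrable.*

Theorem A follows at once from these two statements. We prove Theorem B in §§3–4 and Proposition C in §5.

### The standard fact we use

Let $J(z)=\sum_kJ_kz^{-k-1}$ with $[J_k,J_l]=k\delta_{k+l,0}$. The Fock space is the module generated by a vector killed by all $J_k$ with $k\ge0$. The boson–fermion correspondence [14, Chapter 5] identifies it with the charge zero space of free fermions $\chi,\chi^*$, where $\chi(z)\chi^*(w)\sim\frac1{z-w}$, in such a way that

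$$X(z,w):=\frac{{:}\exp\int_w^zJ\,{:}-1}{z-w}={:}\chi(z)\chi^*(w){:}\,.$$

Hence the fermion bilinears $\widehat A=\operatorname{res}_w[A_wX(z,w)]_{z=w}$ satisfy the $W_{1+\infty}$ relations

$$[\widehat A,\widehat{A'}]=\widehat{[A,A']}+c(A,A'),\qquad \widehat{z^k}=J_k,\tag{6}$$

where $c(A,A')$ is a scalar. Laurent series are allowed as coefficients, since only finitely many of their terms act nontrivially on a given vector. With several key points, we take the tensor product of the Fock spaces and sum over $\mathcal P$.

## 3. The graph sum as an expectation value

Think of $\eta$ as a random holomorphic 1-form with cumulants $\tilde\phi_n$, and write $\eta=\sum_{k\ge1}t_{q,k}z^{k-1}dz$ near $q\in\mathcal P$. Formally, let $V=\mathbb C[t_{q,k}]$, and adjoin to $V$ independent variables $\eta(p)$ for $p\notin\mathcal P$. Each generator $\ell$ defines a linear functional on holomorphic 1-forms, namely a Taylor coefficient or a value.

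Define a linear functional $\mathbb E$ by a sum over set partitions $\pi$ of $\{1,\dots,m\}$:

$$\mathbb E[\ell_1\cdots\ell_m]=\sum_\pi\prod_{b\in\pi}\Big(\bigotimes_{i\in b}\ell_i\Big)\big(\tilde\phi_{|b|}\big).$$

Let $D_p$ be the derivation with $D_p\ell=\ell(B(p,\cdot))$ for all generators $\ell\ne\eta(p)$. Put $J(p)=\eta(p)+D_p$. These operators commute at distinct points, because $B$ is symmetric. For $v\in V[[\hbar]]$, set

$$\langle v\rangle(p_I)=\mathbb E\Big[\prod_{i\in I}J(p_i)\,v\Big],\qquad \mathcal M(v)=\sum_I\epsilon_I\langle v\rangle(p_I).$$

The operator $1+\epsilon_iJ(p_i)$ shifts $\eta$ by $\epsilon_iB(p_i,\cdot)$ and then multiplies by $e^{\epsilon_i\eta(p_i)}$. Therefore

$$\mathcal M(v)=e^{\sum_{i<j}\epsilon_i\epsilon_jB(p_i,p_j)}\ \mathbb E\Big[e^{\sum_i\epsilon_i\eta(p_i)}\,v\Big(\eta+\sum_i\epsilon_iB(p_i,\cdot)\Big)\Big].\tag{7}$$

For $v\in1+\hbar V[[\hbar]]$ and $I\neq\emptyset$, define

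$$\omega^v(p_I)=[\epsilon_I]\log\mathcal M(v).$$

By (7), $\omega^v_n-\delta_{n,2}B$ has poles only at $p_i\in\mathcal P$, so $\omega^v$ is a system. Rescaling $v$ does not change it, and $\omega^1=\phi$.

Finally, put

$$Z=e^F\in1+\hbar V[[\hbar]],\qquad F(\eta)=\sum_{m\ge1}\frac1{m!}\,\tilde\psi_m*(\eta,\dots,\eta),$$

where $*$ is applied in each argument. Only $\mathbb E$ involves the blobs: $V$, $J$ and $Z$ do not.

**Lemma 1.** *The system of blobbed differentials is $\omega^Z$.*

*Proof.* Put $v=e^F$ in (7) and expand the exponentials inside $\mathbb E$. Draw each $\tilde\psi_m$ as a $\psi$-vertex. By (3), an argument paired with $\epsilon_iB(p_i,\cdot)$ is set to $p_i$, so it is joined to the $i$-th leaf. Every other argument carries one $\eta$, as does every leaf $\epsilon_i\eta(p_i)$. The functional $\mathbb E$ collects these $\eta$'s into $\phi$-vertices in all possible ways.

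This gives the sum over all graphs, connected or not, with the factorials producing the weights $1/|\mathrm{Aut}|$. The logarithm keeps the connected graphs. The prefactor in (7) adds $\delta_{n,2}B$. ∎

Now expand $J(p)$ at a key point. Near $(q,q')$ write

$$B(z,z')=\frac{\delta_{qq'}}{(z-z')^2}+\sum_{k,l\ge1}b^{qq'}_{kl}z^{k-1}z'^{\,l-1}.$$

Then $J(p)$ expands at $q$ as $J(z)=\sum_kJ_{q,k}z^{-k-1}$, where, for $k>0$,

$$J_{q,k}=k\frac\partial{\partial t_{q,k}},\qquad J_{q,0}=0,\qquad J_{q,-k}=t_{q,k}+\sum_{q',l}b^{qq'}_{kl}\frac\partial{\partial t_{q',l}}.$$

Symmetry of $B$ gives $[J_{q,k},J_{q',l}]=k\,\delta_{qq'}\delta_{k+l,0}$. By induction on degree, these operators generate $V$ from $1$. So $V$ is the tensor product of the Fock spaces, and the operators $\widehat A$ act on it.

By their definitions, $\mathbb E$ and the $D_{p_i}$ commute with Taylor expansion of $\eta(p)$. Hence

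$$\text{the Laurent expansion of }\langle v\rangle(p_I,z)\text{ at }q\text{ is }\langle J(z)v\rangle(p_I).\tag{8}$$

**Lemma 2.** *For $v\in1+\hbar V[[\hbar]]$ and $A\in\mathcal D[[\hbar]]$,*

$$\mathcal M(\widehat Av)=\mathcal M(v)\sum_I\epsilon_IR^A_I[\omega^v].\tag{9}$$

*If $A=O(\hbar)$ and $v_s=e^{s\widehat A}v$, then $\omega^{v_s}$ is an $A$-flow.*

*Proof.* By (8), $\langle J(z_1)\cdots J(z_k)v\rangle(p_I)$ is the expansion of $\langle v\rangle(p_I,z_1,\dots,z_k)$ for $|z_k|\ll\dots\ll|z_1|\ll1$. The latter equals $\mathbb E[v]$ times the sum, over set partitions of its arguments, of products of $\omega^v$'s.

Split each factor $\omega^v(z_i,z_j)$ into $(z_i-z_j)^{-2}$ and a remainder, and compare with Wick's formula

$$J(z_1)\cdots J(z_k)=\sum_{\text{partial pairings}}\ \prod_{\text{pairs}}(z_i-z_j)^{-2}\ {:}\!\prod_{\text{unpaired}}\!J(z_l)\,{:}\,.$$

By induction on $k$, normal ordering replaces every factor $\omega^v(z_i,z_j)$ by its remainder.

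Now integrate each $z_i$ from $w$ to $z$, divide by $k!$, and sum over $k$. The blocks containing some $z_i$ sum to $\exp\sum_I\epsilon_I\mathcal T_I$. The other blocks, together with $\mathbb E[v]$, sum to $\mathcal M(v)$. Thus

$$\mathcal M\Big({:}\exp\!\int_w^z\!J\,{:}\,v\Big)=\mathcal M(v)\,(z-w)\sum_I\epsilon_I\mathcal W_I(z,w),$$

which gives (9). The last claim follows from $\partial_s\log\mathcal M(v_s)=\mathcal M(\widehat Av_s)/\mathcal M(v_s)$. ∎

## 4. Solving the loop equations

Work at one key point. The Lie derivative of half-differentials along $\partial_x$ is

$$L=\frac1{x'}\partial_z+\frac12\Big(\frac1{x'}\Big)'.$$

It satisfies $[L,f]=\partial_xf$ and $\operatorname{res}(La)b=-\operatorname{res}a(Lb)$. On a series regular at $z=w$, the substitution of $(p^+,p^-)$ is the operator $e^{u\hbar(L_z-L_w)/2}$ followed by restriction to $z=w$.

Let $I\ne\emptyset$. Multiply (4) by $f\in\mathbb C[[z]]$ and take the residue, which vanishes. Integration by parts moves $(-d\frac1{dy})^r$ onto $f$ as $\partial_y^r$. A second integration by parts moves $e^{u\hbar L_z/2}$ to the variable $w$. This is legitimate because each order in $\hbar$ uses finitely many Taylor coefficients of $\mathcal W_I$ in $z-w$, so we may treat $\mathcal W_I$ as a finite sum of products $a(z)b(w)$. We obtain

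$$R_I^{H_f}[\psi]=0\qquad(I\ne\emptyset,\ f\in\mathbb C[[z]]),\tag{10}$$

where

$$H_f=\sum_{r\ge0}[u^r]\ e^{-u\hbar L/2}\circ(\partial_y^rf)\,E(u)\circ e^{-u\hbar L/2}.\tag{11}$$

This sum is finite in each order of $\hbar$. So for every Laurent series $f$, it defines an element $H_f=f+O(\hbar)$ of $\mathcal D[[\hbar]]$.

For $I=\emptyset$, the same computation expresses the scalar $R_\emptyset^{H_f}[\psi]$ through the contribution of $\frac1{z-w}$ to (4). That scalar therefore depends only on $f,dx,dy$.

**Lemma 3.** *Define $U\in1+\hbar\mathcal D[[\hbar]]$ by applying $H_f$ to the constant function: $U(f)=H_f(1)$. Then*

$$H_f=U\circ f\circ U^{-1}\qquad\text{for all }f\in\mathbb C((z)).$$

*Proof.* Adjoin $\log z$ to the coefficients, so that a primitive $y$ of $dy$ exists. Take $f=e^{\lambda y}$ with $\lambda$ formal. Then $\partial_y^rf=\lambda^rf$, so the sum in (11) simply sets $u=\lambda$:

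$$H_{e^{\lambda y}}=e^{-\lambda\hbar L/2}\,e^{\lambda\mathcal S(\lambda\hbar\partial_x)y}\,e^{-\lambda\hbar L/2}=\exp\Big(\int_0^\lambda\big(e^{-t\hbar\partial_x}y\big)\,dt\Big)\,e^{-\lambda\hbar L}.$$

Differentiating the last expression gives $\partial_\lambda H_{e^{\lambda y}}=H_{e^{\lambda y}}\circ(y-\hbar L)$. Hence

$$H_{y^k}=(y-\hbar L)^k\qquad(k\ge0).$$

It follows that $H_{f_1f_2}=H_{f_1}H_{f_2}$ when $f_1,f_2$ are powers of $y$.

For general $f_1,f_2$, apply $H_{f_1f_2}-H_{f_1}H_{f_2}$ to a fixed function. In each order of $\hbar$ the result is a finite sum $\sum c_{kl}\,(\partial_y^kf_1)(\partial_y^lf_2)$, with $c_{kl}$ independent of $f_1,f_2$. Substituting $(y^k,y^l)$ gives $c_{kl}=0$, by induction on $k+l$. So $f\mapsto H_f$ is multiplicative, and

$$U(f_1f_2)=H_{f_1}H_{f_2}(1)=H_{f_1}\big(U(f_2)\big).\qquad∎$$

**Proof of Theorem B.** *Step 1: $Z$ is an eigenvector of $\widehat H_f$ for $f\in\mathbb C[[z]]$.* This statement does not involve the blobs, so we may check it with $\tilde\phi=0$. Then $\mathbb E$ is evaluation at $\eta=0$, and $\omega^Z=\psi$ by Lemma 1. By (9) and (10), the vector

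$$v=\widehat H_fZ-R_\emptyset^{H_f}[\psi]\,Z$$

satisfies $\langle v\rangle(p_I)=0$ for all $I$. By (8), all partial derivatives of $v$ vanish at $t=0$. Hence $v=0$.

*Step 2: conjugation.* Let $A=\log U\in\hbar\mathcal D[[\hbar]]$, taken at all key points. By (6) and Lemma 3,

$$e^{-\widehat A}\,\widehat H_f\,e^{\widehat A}=\widehat f+\text{scalar}.$$

Take $f=z^k$ at $q$. We find that $Z'=e^{-\widehat A}Z$ satisfies

$$J_{q,k}Z'=c_{q,k}Z'\qquad(k>0),$$

with scalars $c_{q,k}\in\mathbb C[[\hbar]]$ that depend only on $dx,dy$.

*Step 3: removing the scalars.* We have $c_{q,k}=k\,\partial\log Z'/\partial t_{q,k}$ and $\log Z'\in\hbar V[[\hbar]]$. So the $c_{q,k}$ are $O(\hbar)$, and only finitely many are nonzero modulo any power of $\hbar$. Let $\gamma\in\hbar\mathcal D[[\hbar]]$ be multiplication by $\sum_{k>0}c_{q,k}z^{-k}/k$ at each $q$.

Then $[J_{q,k},\widehat\gamma]=c_{q,k}$ for $k>0$. So $e^{-\widehat\gamma}Z'$ is killed by every $\partial/\partial t_{q,k}$, and is a constant. Thus

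$$Z=\mathrm{const}\cdot e^{\widehat A}\,e^{\widehat\gamma}\,1.\tag{12}$$

Return to arbitrary blobs. We have $\omega^1=\phi$, and $\omega^Z$ is the blobbed system by Lemma 1. Two applications of Lemma 2 to (12) finish the proof. ∎

## 5. Flows preserve determinantal formulas

**Lemma 4.** *If $\omega$ is given by (1), then $\mathcal W_I=C_I$, where*

$$C_I(z,w)=(-1)^{m}\sum_{\text{orderings }(i_1,\dots,i_m)\text{ of }I}K(z,p_{i_1})K(p_{i_1},p_{i_2})\cdots K(p_{i_m},w),$$

*with $m=|I|$ and $C_\emptyset=K$.*

*Proof.* The coefficients of both sides are meromorphic, so we may take $w$ and $p_I$ generic. We show that both sides solve the same differential equation.

Let $Y$ be either family, $\mathcal W$ or $C$. Write $Y_{I+p}$ when an extra point $p$ near $w$ is added to $p_I$, and put

$$N_I=Y_{I+p}-\Big(\frac1{p-z}-\frac1{p-w}\Big)Y_I.$$

We claim that $(z-w)N_I$ is a power series in $z-w$ and $p-w$, and that

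$$\Big(\partial_z+\frac1{z-w}\Big)Y_I=N_I\big|_{p=z}+\sum_{I'\sqcup I''=I}\omega(z,p_{I'})\,Y_{I''}.\tag{13}$$

*The case $Y=\mathcal W$.* Note that $\frac1{p-z}-\frac1{p-w}=\int_w^z(p-\zeta)^{-2}d\zeta$. Let $\mathcal T^{\rm reg}_{I+p}$ be $\mathcal T_{I+p}$, with this term subtracted when $I=\emptyset$. It is regular at $p=w$. Definition (2) gives

$$N_I=\sum_{I'\sqcup I''=I}\mathcal T^{\rm reg}_{I'+p}\,\mathcal W_{I''},\qquad \partial_z\mathcal T_I=\omega(z,p_I)+\mathcal T^{\rm reg}_{I+p}\big|_{p=z}.$$

Differentiating the exponential in (2) now yields (13).

*The case $Y=C$.* Cutting each chain at $p$ gives

$$C_{I+p}(z,w)=-\sum_{I'\sqcup I''=I}C_{I'}(z,p)\,C_{I''}(p,w).$$

Only the factors $C_\emptyset=K$ are singular. The simple poles they produce at $p=z$ and $p=w$ are exactly those subtracted in $N_I$, so $(z-w)N_I$ is holomorphic. As $p\to z$, the term with $I'=\emptyset$ is

$$-K(z,p)\,C_I(p,w)=\frac{C_I}{p-z}+\partial_zC_I-\omega_1(z)\,C_I+O(p-z).$$

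For $I'\ne\emptyset$ we have $C_{I'}(z,z)=\omega(z,p_{I'})$ by (1). This yields (13).

*Uniqueness.* All differences $\mathcal W_I-C_I$ are power series in $z-w$. Suppose they are all $O((z-w)^k)$ for some $k\ge0$, and subtract the two versions of (13). The right side is $O((z-w)^k)$. The operator on the left sends $(z-w)^k$ to $(k+1)(z-w)^{k-1}$. So all the differences are $O((z-w)^{k+1})$, and by induction they vanish. ∎

**Proof of Proposition C.** Let $K_0$ be a kernel of the initial system. Define $K_s$ by the Riccati equation

$$\partial_sK_s(p,p')=-\operatorname{Res}_w\big(A_wK_s(p,w)\big)\,K_s(w,p'),\tag{14}$$

where the residue is taken for generic $p,p'$. Since $A=O(\hbar)$, this is solved order by order in $\hbar$ by integrating polynomials in $s$.

In each order, and on each component of $\Sigma^2$, the right side is a finite sum of products $\alpha(p)\beta(p')$. The factors are Laurent coefficients in $w$ of lower order terms of $K_s$, so they are meromorphic half-differentials. Hence $K_s$ is a kernel defined on all of $\Sigma^2$.

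Let $\omega$ be the system that (1) associates with $K_s$. Differentiating (1) in $s$ marks one edge of a cycle. A cycle with a marked edge is the same as an ordering, so

$$\partial_s\,\omega(p_I)=(-1)^{m-1}\sum_{\text{orderings of }I}K_s(p_{i_1},p_{i_2})\cdots K_s(p_{i_{m-1}},p_{i_m})\ \partial_sK_s(p_{i_m},p_{i_1}).$$

This also holds for $m=1$. By (14), the right side is $\operatorname{Res}_w[A_wC_I(z,w)]_{z=w}$. By Lemma 4, that equals $R_I^A[\omega]$.

So these KP integrable systems form an $A$-flow. By uniqueness, it is the given one. ∎

This completes the proof of Theorem A.

## 6. Consequences and a check

**Independence of $B$.** Neither the flows (5) nor the operators $A,\gamma$ involve $B$. By Theorem B, the blobbed differentials do not depend on $B$, which recovers [1, §4.4].

**Rational curves.** Take $\Sigma=\mathbb P^1$, $B=(z_1-z_2)^{-2}$ and $\phi_n=\delta_{n,2}B$. These blobs have kernel $\frac1{z-w}$, and the blobbed system is $\psi$. This recovers the KP integrability theorems of [2, 3].

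**The Borot–Eynard conjecture.** For Krichever blobs, $K_0$ is the Szegő kernel, and the blobbed differentials are the non-perturbative ones [1, §4.5]. A twist of $K_0$ by a flat line bundle causes no difficulty, because (14) preserves it.

**The kernel.** The kernel of the blobbed system is computed by solving (14) twice, first with $\gamma$ and then with $A$. If the kernel of the blobs has only its diagonal pole, then by induction the new poles lie only at $p\in\mathcal P$ or $p'\in\mathcal P$.

**A check of signs.** Expanding (11) to first order gives

$$A=-\frac\hbar2\,\partial_z\circ\frac1{x'y'}\circ\partial_z+O(\hbar^2).$$

Take the Airy curve $x=z^2/2$, $y=z$, with $\phi_n=\delta_{n,2}(z_1-z_2)^{-2}$. For these blobs,

$$\mathcal W_{\{1,2,3\}}=(z-w)^2\prod_{i=1}^3\frac1{(p_i-z)(p_i-w)}.$$

Equation (5) then gives $\omega_3=-\hbar\,(p_1p_2p_3)^{-2}+O(\hbar^2)$. This agrees with (4), which says that $\psi_3^{(0)}(z,p_2,p_3)$ has the same principal part at $z=0$ as $d\big(B(z,p_2)B(z,p_3)/(dx\,dy)\big)$.

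## References

References [1]–[6] are by A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin.

1. *Blobbed topological recursion and KP integrability*, Selecta Math. (N.S.) 32 (2026), article 25; arXiv:2505.03545. Section numbers refer to the arXiv version.
2. *Any topological recursion on a rational spectral curve is KP integrable*, Comm. Math. Phys. 407 (2026), article 69; arXiv:2406.07391.
3. *Degenerate and irregular topological recursion*, arXiv:2408.02608.
4. *A universal formula for the $x$–$y$ swap in topological recursion*, arXiv:2212.00320.
5. *KP integrability through the $x$–$y$ swap relation*, arXiv:2309.12176.
6. *KP integrability of non-perturbative differentials*, arXiv:2412.18592.
7. G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017).
8. G. Borot, B. Eynard, *Geometry of spectral curves and all order dispersive integrable system*, SIGMA 8 (2012), 100.
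9. I. Kostov, N. Orantin, *CFT and topological recursion*, arXiv:1006.2028.
10. M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
11. V. Bouchard, T. Creutzig, A. Joshi, *Airy ideals, transvections, and $\mathcal W(\mathfrak{sp}_{2N})$-algebras*, arXiv:2207.04336.
12. V. Kac, A. Schwarz, *Geometric interpretation of the partition function of 2D gravity*, Phys. Lett. B 257 (1991).
13. M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mariño, C. Vafa, *Topological strings and integrable hierarchies*, Comm. Math. Phys. 261 (2006).
14. V. Kac, *Vertex Algebras for Beginners*, 2nd ed., American Mathematical Society, 1998.
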